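\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Op}{\mathbb O_p}\newcommand{\dif}{\partial}
\newcommand{\HOM}{\mathrm{HOM}}\newcommand{\END}{\mathrm{END}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fE}{\mathfrak E}\newcommand{\fF}{\mathfrak F}\newcommand{\fI}{\mathfrak I}
\newcommand{\br}{\mathbf r}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\e}{\varepsilon}\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bP}{\mathbb P}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}

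\title{Grothendieck groups of $p$-DG tensor product algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the compact derived categories of Khovanov, Qi and Sussan categorify all tensor products of Weyl modules for quantum $\mathfrak{sl}_2$ at a $p$th root of unity, up to bounded $p$-power torsion. The torsion vanishes if and only if no highest weight lies in $\{2,\dots,p-1\}$. A finite-dimensional thickening of their algebras removes it in all cases.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\Bbbk$ be a field of characteristic $p>0$. For a $p$-DG algebra $A$ over $\Bbbk$, the Grothendieck group $K_0(A)$ of the compact derived category $\cD^c(A)$ is a module over
\[
\Op=\Z[q]/(\Psi_p(q^2)),\qquad \Psi_p(t)=1+t+\dots+t^{p-1}.
\]
This is the starting point of categorification at prime roots of unity \cite{Kh,Q1}. Quantum $\mathfrak{sl}_2$ itself was treated in \cite{KQ,EQ1,EQ2}. For applications to three-manifolds one also needs tensor products of its Weyl modules $V_r$.

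To each $\br=(r_1,\dots,r_m)\in\N^m$, Khovanov, Qi and Sussan \cite{KQS} attach finite-dimensional $p$-DG algebras $S_n(\br)$, the $m$-tensor quiver Schur algebras. Their main theorem asserts that
\begin{equation}\label{conj}
\bigoplus_n K_0(S_n(\br))\cong V_{r_1}\otimes_{\Op}\dots\otimes_{\Op}V_{r_m}
\end{equation}
for $m=2$, and they conjecture the same for every $m$ \cite[Section 10]{KQS}. Qi and Sussan \cite{QS} proved the case $\br=(1,\dots,1)$.

The difficult part of \eqref{conj} is to bound the left side from above, because a compact module is in general only a retract of a finite cell module. In \cite{KQS} the bound is taken from \cite[Corollary 2.18]{EQ1}, which states that the indecomposable projectives of a positive $p$-DG algebra give a basis of $K_0$. Qi \cite{Q2} has recently shown that retracts of finite cell modules can contribute torsion to $K_0$. This happens for the positive algebras $S_1(r,0)=\Bbbk[x]/(x^r)$ with $2\le r\le p-1$ (Lemma \ref{trace} and Proposition \ref{small}). So the cited corollary is false as stated, and \eqref{conj} has to be reexamined even for $m=2$. We decide here for which $p$ and $\br$ it holds, and bound the error in all remaining cases.

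\subsection{Summary of contents}
Section \ref{sec-q} fixes notation. Section \ref{sec-hopf} contains a localization lemma and a criterion for $K_0(A)$ to be generated by $[A]$. In Section \ref{sec-gr} we study the cohomology rings of Grassmannians in $\mathbb C^r$. The criterion applies to them when $r\ge p$. When $r<p$ we show that, with arbitrary coefficients, they contribute only an additional group of exponent $p$.

In Section \ref{sec-mod} we realize $S_n(\br)$ as the special fibre of an equivariant algebra $S_n^{\eq}(\br)$. Between the two lies a finite-dimensional algebra $S_n^{[p]}(\br)$. In Section \ref{sec-main} we stratify all three by products of Grassmannians and obtain the following. Call an integer $r$ \emph{small} if $2\le r\le p-1$.

\begin{thm*}[\ref{main}]
Let $p$ be any prime and $\br\in\N^m$. The $p$-DG $2$-category $\dot{\mathcal U}$ acts on $\bigoplus_n\cD^c(S_n(\br))$, and there is an isomorphism of $\dot U_{\Op}$-modules
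\[
\bigoplus_nK_0(S_n(\br))\cong (V_{r_1}\otimes_{\Op}\dots\otimes_{\Op}V_{r_m})\oplus N(\br),
\]
where $N(\br)$ is killed by a power of $p$. It is killed by $p$ if $m\le2$ or if all $r_i<p$. It is zero if and only if no $r_i$ is small. For $S_n^{[p]}(\br)$ and $S_n^{\eq}(\br)$, the isomorphism \eqref{conj} holds for all $p$ and $\br$.
\end{thm*}

Thus the conjecture of \cite{KQS} is always true modulo torsion. As stated, it is true precisely when each $r_i$ is $0$, $1$ or at least $p$. In particular it holds for all $\br$ when $p=2$.

\subsection{Further comments}
The closest earlier works are \cite{KQS,QS,Q2}. The observation that compact Grothendieck groups of this kind can have torsion is due to Qi \cite{Q2}, who also gives conditions under which the projective classes form a basis. Proposition \ref{criterion} is a condition of that kind, and its proof adapts a familiar $t$-structure argument (see \cite{Al,Sc}).

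Without differentials, the stratification of tensor product algebras and the dimension count by the Shapovalov form are due to Webster \cite{We}. A $p$-DG version of the stratification was proposed in \cite{KQS,QS}. It requires some care, since neither of the two modules that make up a layer need be cofibrant. We show that they are cofibrant over complementary tensor factors. Deformed Webster algebras appear in \cite{KLSY}, and with a $p$-differential in \cite{Yo}. The complex of Lemma \ref{serre} is an analogue of the categorified higher Serre relations \cite{St}; for the case $r=1$ compare \cite{QS}.

From \cite{EQ1,EQ2,KQS} we use formulas for differentials and filtrations of $1$-morphisms, but no computation of a Grothendieck group.

\section{Tensor products of Weyl modules}\label{sec-q}

Let $\dot U$ be the idempotented divided power form of quantum $\mathfrak{sl}_2$ over $\Z[q^{\pm1}]$, and $\dot U_{\Op}$ its base change. As in \cite{KQS}, we take $\Delta(E)=K^{-1}\otimes E+E\otimes1$ and $\Delta(F)=1\otimes F+F\otimes K$. The Weyl module $V_r$ has the basis $v_k=F^{(k)}v_0$, $0\le k\le r$. We write $V_\br=V_{r_1}\otimes\dots\otimes V_{r_m}$ over either ring, and $l=\sum r_i$.

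Put $\br'=(r_1,\dots,r_{m-1})$ and $r=r_m$. Objects attached to $\br'$ will carry a prime. For $v\in V_{\br'}$ we have
\begin{equation}\label{coprod}
E^{(j)}(v\otimes v_0)=E^{(j)}v\otimes v_0,\qquad
F^{(j)}(v\otimes v_0)=\sum_{k=0}^{\min(j,r)}q^{(j-k)(r-k)}F^{(j-k)}v\otimes v_k .
\end{equation}
For $\bb\in\N^m$ define recursively $v_\bb=F^{(b_m)}(v_{\bb'}\otimes v_0)$. Call $\bb$ \emph{admissible} if $b_i\le r_i$ for all $i$. By \eqref{coprod}, the $v_\bb$ with $\bb$ admissible form a basis of $V_\br$. The identity $\sum_j(-1)^jq^{-j(d-1)}{d\brack j}=0$ for $d=a-k>0$, together with \eqref{coprod}, gives
\begin{equation}\label{qserre}
\sum_{j=0}^a(-1)^jq^{-j(a-r-1)}F^{(a-j)}(F^{(j)}v\otimes v_0)=0\qquad(a>r).
\end{equation}

Give $V_r$ the symmetric bilinear form $(v_j,v_k)=\delta_{jk}q^{k(r-k)}{r\brack k}$, and $V_\br$ the product form. The adjoint of $F$ is $q^{-1}KE$, and this is compatible with $\Delta$. Hence, for $v$ of weight $\mu$,
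\begin{equation}\label{form}
(F^{(k)}v,w)=q^{k(\mu-k)}(v,E^{(k)}w).
\end{equation}

\section{Some hopfological algebra}\label{sec-hopf}

\subsection{Perfect modules and localization}
We follow the conventions of \cite[Section 3]{KQS}: $\dif$ has degree two, $H=\Bbbk[\dif]/(\dif^p)$, $\otimes=\otimes_\Bbbk$, and $q$ shifts degrees up. An exact sequence or filtration is called \emph{split} if it splits after forgetting $\dif$. Split short exact sequences give triangles in the homotopy category.

A $p$-DG $A$-module is \emph{perfect} if it lies in the thick subcategory of the homotopy category generated by the $q^iA$. Perfect modules form a category equivalent to $\cD^c(A)$ \cite[Corollary 7.15]{Q1}, and they compute derived tensor products.

We use right modules. The duality $\HOM_A(-,A)$ identifies the Grothendieck groups on the two sides, exchanging $q$ and $q^{-1}$. Since $V_\br$ has a bar involution, the choice of side does not affect our statements.

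\begin{lem}\label{loc}
Let $\e\in A$ be an idempotent with $\dif\e=0$, and $\bar A=A/A\e A$.
\begin{enumerate}
\item[(i)] If $A\e\otimes^{\mathbf L}_{\e A\e}\e A\to A\e A$ is a quasi-isomorphism, then $K_0(\e A\e)\to K_0(A)\to K_0(\bar A)$ is exact.
\item[(ii)] If $A\e$ or $\e A$ is perfect over $\e A\e$, then $K_0(\e A\e)\to K_0(A)$ is split injective.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\mathcal L\subset\cD(A)$ be the localizing subcategory generated by the $q^i\e A$. Its compact part is equivalent to $\cD^c(\e A\e)$. By hypothesis $A\e A\in\mathcal L$, while $\bar A\in\mathcal L^\perp$. Therefore
\[
\Hom_{\cD(A)/\mathcal L}(A,q^iA[j])=\Hom_{\cD(A)}(A,q^i\bar A[j])=\Hom_{\cD(\bar A)}(\bar A,q^i\bar A[j]).
\]
The functor $\cD^c(A)/\cD^c(\e A\e)\to\cD(A)/\mathcal L$ is fully faithful \cite[Theorem 2.1]{Ne}. So induction identifies $\cD^c(A)/\cD^c(\e A\e)$ with a dense triangulated subcategory of $\cD^c(\bar A)$. The inclusion of such a subcategory is injective on $K_0$ \cite[Corollary 2.3]{Th}. Now use the right exactness of $K_0$ for Verdier quotients.

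(ii) In the first case $M\mapsto M\e$ provides a retraction. The second case follows by duality.
\end{proof}

\subsection{Centres of strings}
Every $p$-complex is a direct sum of \emph{strings}, that is, of indecomposable $p$-complexes. A string has a basis in degrees $a,a+2,\dots,b$, and we call $(a+b)/2$ its \emph{centre}. Strings of dimension $p$ are contractible, and the others will be called \emph{proper}. Let $c^-(M)$ and $c^+(M)$ be the infimum and supremum of the centres of the proper strings of $M$. We write $\sHom$ for morphisms of $p$-complexes up to homotopy.

\begin{lem}\label{strings}
Let $T,T'$ be proper strings with centres $c,c'$.
\begin{enumerate}
\item[(i)] The string $T[1]$ has centre $c-p$.
\item[(ii)] If $c<c'$ then $\sHom(T,T')=0$. The conditions $c^-(M)\ge c$ and $c^+(M)\le c$ are each closed under extensions.
\item[(iii)] Every proper string in $T\otimes T'$ has centre $c+c'$.
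\end{enumerate}
\end{lem}
\begin{proof}
If $T$ occupies the degrees $[a,b]$, then $T[1]$ occupies $[b-2p+2,a-2]$. The image of a nonzero map $T\to T'$ is a quotient of $T$ and a subcomplex of $T'$, so $a'\le a$ and $b'\le b$. It follows that $c^+(M)\le c$ if and only if $\sHom(M,-)$ vanishes on all proper strings of centre greater than $c$, and dually for $c^-$. This proves (i) and (ii).

A proper string of centre $0$ is the restriction of a simple tilting module of $SL_2$. Tensor products of tilting modules are tilting, and the indecomposable ones of highest weight at least $p-1$ are free over $H$. This proves (iii).
\end{proof}

\begin{defn}
A $p$-DG algebra is \emph{gapped} if it has the form $\Bbbk\oplus J$, where $J$ lies in positive degrees and $c^-(J)\ge p$.
\end{defn}

By Lemma \ref{strings}(iii), tensor products of gapped algebras are gapped.

\begin{prop}\label{criterion}
If $A$ is gapped, then $K_0(A)=\Op[A]$.
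\end{prop}
\begin{proof}
By Lemma \ref{strings}, the sums of proper strings with centres in $[0,p)$ form the heart of a bounded $t$-structure on $\cD^c(\Bbbk)$. This heart has finite-dimensional morphism spaces and finitely many indecomposables, so its objects have finite length. For $T,T'$ in the heart and $i\le0$ we have $c^-(T'[i]\otimes J)\ge p$. Hence
\[
\Hom_{\cD(A)}(T\otimes A,T'\otimes A[i])=\sHom(T,T'[i]\otimes A)=\sHom(T,T'[i]).
\]

Let $\mathcal X$ consist of the modules $T\otimes A$ with $T$ simple in the heart. Let $\mathcal T$ be the triangulated subcategory they generate, without adding retracts. It contains all $q^iA$. Consider a triangle $X[i]\to M\to X'[j]\to X[i+1]$ with $X,X'\in\mathcal X$ and $i<j$. Its last arrow is zero or invertible, so $M$ is the direct sum of its two terms or is zero. In an iterated extension of shifts of objects of $\mathcal X$, we can therefore exchange or cancel adjacent terms until the shifts are weakly decreasing. Since negative Ext groups in $\mathcal X$ vanish, the extension closure of $\mathcal X$ is the heart of a bounded $t$-structure on $\mathcal T$.

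A triangulated category with a bounded $t$-structure is idempotent complete \cite{LC}. Thus $\mathcal T=\cD^c(A)$, and $[A]$ generates $K_0(A)$.
\end{proof}

\section{$p$-DG Grassmannians}\label{sec-gr}

Write $\Lambda(X|Y|\cdots)$ for the polynomials that are symmetric in each of the alphabets $X,Y,\dots$, and $\Lambda_k$ for the symmetric polynomials in $k$ variables. Each variable has degree two and satisfies $\dif x=x^2$. Put
\[
\sigma(X)=\sum_{x\in X}x,\qquad \Pi(X,Y)=\prod_{x\in X,\,y\in Y}(x-y).
\]
Then
\begin{equation}\label{dPi}
\dif\,\Pi(X,Y)=\big(|Y|\sigma(X)+|X|\sigma(Y)\big)\Pi(X,Y).
\end{equation}
If $\omega$ is an integer combination of elements $\sigma(X)$, the \emph{twist} $M\langle\omega\rangle$ of a $p$-DG module is $M$ with the differential $\dif+\omega$.

For $0\le k\le r$ let $G^{\eq}_{k,r}=\Lambda(X|X')$, where $|X|=k$ and $|X'|=r-k$. It is free over $\Lambda_r=\Bbbk[e_1,\dots,e_r]$. Set
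\[
G^{[p]}_{k,r}=G^{\eq}_{k,r}/(e_1^p,\dots,e_r^p),\qquad
G^0_{k,r}=G^{\eq}_{k,r}/(e_1,\dots,e_r)=\mathrm H^*(\mathrm{Gr}(k,r)).
\]

\subsection{The gapped cases}
\begin{prop}\label{gapped}
The algebras $G^{\eq}_{k,r}$ and $G^{[p]}_{k,r}$ are gapped. So is $G^0_{k,r}$ if $r$ is not small.
\end{prop}
\begin{proof}
We first treat $G^0_{k,r}$ for $0<k<r$, allowing $r=\infty$, in which case the algebra is $\Lambda_k$. On Schur polynomials one has $\dif s_\lambda=\sum_i(\lambda_i+1-i)s_{\lambda+\square_i}$, where $\square_i$ is an addable box in row $i$ \cite[Section 2.2]{EQ2}. Let $W$ have the basis $x^i$, $1-k\le i\le r-k$, with $\dif x^i=ix^{i+1}$ and $x^{r-k+1}=0$. Up to a shift, the map $s_\lambda\mapsto\bigwedge_ix^{\lambda_i+1-i}$ identifies $G^0_{k,r}$ with $\bigwedge^kW$.

The complex $W$ is the sum of the strings $W_s$ spanned by the $x^i$ with $p(s-1)<i\le ps$. Let $c_s$ be their centres. Every proper string in $\bigwedge^jW_s$ has centre $jc_s$. Indeed, for $j<p$ this is a summand of $W_s^{\otimes j}$, and for $j=p$ it has dimension at most one.

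Now $\bigwedge^kW$ is the sum of the complexes $\bigotimes_s\bigwedge^{k_s}W_s$ with $\sum k_s=k$. The unit spans the summand in which all $W_s$ with $s\le0$ are full. Any other summand arises by moving at least one factor from $s\le0$ to $s\ge1$. Its proper strings therefore have centres at least
\[
c_1-c_0=\min(k,p)+\min(r-k,p)\ge\min(r,p).
\]
Thus $G^0_{k,r}$ is gapped for $r\ge p$, and so are $\Lambda_k$ and $G^{\eq}_{k,r}=\Lambda_k\otimes\Lambda_{r-k}$. If $k\in\{0,r\}$, then $G^0_{k,r}=\Bbbk$.

Finally, let $A=\Bbbk\oplus J$ be commutative and gapped, and $z$ a nonzerodivisor of degree $d\ge2p$ with $\dif z=0$. The triangle $J\to J/zA\to q^dA[1]$ shows that $A/zA$ is gapped. Apply this to the regular sequence $e_1^p,\dots,e_r^p$.
\end{proof}

\subsection{Truncated polynomial rings}
In this subsection $r$ is small and $A=\Bbbk[x]/(x^r)$. For $t\in\Bbbk$ let $L_t$ be $A$ with the differential $\dif+tx$. For $a,b\in\Bbbk$ let $M_{a,b}$ be the free module on an element $v$ of degree zero and $\dif v$, with
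\[
\dif^2v=(a+b+1)x\,\dif v-abx^2v .
\]
These modules lie in degrees $[0,2p-2]$, so $\dif^p=0$ on them. We have $M_{a,b}=M_{b,a}$. The element $\dif v-axv$ generates a $p$-DG submodule and gives a split exact sequence
\begin{equation}\label{Mab}
0\to q^2L_{b+1}\to M_{a,b}\to L_a\to0 .
\end{equation}

\begin{lem}\label{bound}
Let $M$ be a finite-dimensional $p$-DG $A$-module and $M_t=M\otimes_AL_t$. Then $c^+(M_t)\le c^+(M)+p-2$ for all $t\in\Bbbk$.
\end{lem}
\begin{proof}
We may extend scalars so that $\Bbbk$ is infinite. Put $c=c^+(M)$. The condition $c^+(M_a)\le c$ says that $\sHom(M_a,T)=0$ for the proper strings $T$ of centre greater than $c$. Only finitely many $T$ are relevant, so this is a Zariski open condition on $a$. It holds at $a=0$. Hence we may choose $a$ such that it holds at both $a$ and $a+1$.

By \eqref{Mab}, the complex $X=M\otimes_AM_{a,b}$ fits into two exact sequences
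\[
0\to q^2M_{b+1}\to X\to M_a\to0,\qquad 0\to q^2M_{a+1}\to X\to M_b\to0 .
\]
Lemma \ref{strings} gives
\[
c^+(M_{b+1})+2\le\max(c^+(X),c+p)\le\max(c^+(M_b),c+p).
\]
The claim follows on choosing $b\in t+\mathbb F_p$ with $c^+(M_{b+1})$ maximal.
\end{proof}

\begin{lem}\label{perfect}
Each $L_t$ is perfect.
\end{lem}
\begin{proof}
For $M$ free of finite rank, let $\Omega M$ be the kernel of the action map $M\otimes A\to M$. It is again free, and the connecting map $M\to\Omega M[1]$ has a perfect cone. As a $p$-complex, $\Omega M\cong M\otimes xA$, and $xA$ is a string of centre $r$.

We obtain maps $L_t\to\Omega^jL_t[j]$ with perfect cones, and $c^+(\Omega^jL_t[j])\le c^+(L_t)+j(r-p)$. By Lemma \ref{bound}, for large $j$ all proper strings of
\[
\HOM_A(L_t,\Omega^jL_t[j])=(\Omega^jL_t[j])_{-t}
\]
lie in negative degrees. The map is then null-homotopic, so $L_t$ is a retract of a shift of its cone.
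\end{proof}

\begin{lem}\label{trace}
There is an additive map $\mathrm{tr}\colon K_0(A)\to\Bbbk$ with $\mathrm{tr}[q^iL_t]=t$.
\end{lem}
\begin{proof}
The $p$-DG modules that are free of finite rank are closed, up to homotopy, under shifts and cones. They are also closed under retracts, because idempotents lift to their finite-dimensional endomorphism rings. So they represent all perfect modules.

For such a module $P$ we have $\bigwedge_A^{\mathrm{top}}P\cong q^dL_t$ for a unique $t$, and we put $\mathrm{tr}\,P=t$. This is additive in short exact sequences. If $P$ is contractible, it is a summand of $P\otimes H$, hence free over the local algebra $A\#H$. It is then a sum of shifts of $A\otimes H$, so $\mathrm{tr}\,P=0$. The cone of a map $P\to P'$ is the cokernel of an injection $P\to P'\oplus q^{2-2p}P\otimes H$, so its trace is $\mathrm{tr}\,P'-\mathrm{tr}\,P$. Thus $\mathrm{tr}$ is homotopy invariant and additive on triangles.
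\end{proof}

\begin{lem}\label{twist}
Let $D$ be a $p$-DG algebra with a central element $x$ of degree two such that $\dif x=x^2$ and $x^r=0$. Then twisting by $x$ is an autoequivalence $\tau$ of the category of perfect modules, and $(1-q^2)^{p-2}(\tau-1)=0$ on $K_0(D)$.
\end{lem}
\begin{proof}
We have $\tau=(-)\otimes_AL_1$ and $\tau^p=1$, so the first claim follows from Lemma \ref{perfect}. The two filtrations \eqref{Mab} of $M_{0,1}=M_{1,0}$ give
\begin{equation}\label{R1}
(1-q^2\tau)(\tau-1)=0 .
\end{equation}

In the Ore extension $\Bbbk[x^{\pm1}][\dif]$ put $\theta=x^{-1}\dif$. Then $\dif-jx=x^{j+1}\theta x^{-j}$ and $\dif^p=x^p(\theta^p-\theta)$, whence
\[
(\dif-(p-1)x)\cdots(\dif-x)\dif=x^p\theta^p=\dif^p+x^{p-1}\dif .
\]
This element vanishes in $A\#H$, since $r\le p-1$. The partial products therefore filter the contractible module $A\otimes H$ by the $q^{2j}L_j$, $0\le j<p$. So $\Psi_p(q^2\tau)=0$, and \eqref{R1} gives $p(\tau-1)=0$.

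By \eqref{R1}, $q^2$ acts as $\tau^{-1}$ on multiples of $\tau-1$. Thus
\[
0=\Psi_p(q^2\tau)-\Psi_p(q^2)=\sum_{j=0}^{p-1}\tau^{-j}(\tau^j-1)=p-\Psi_p(\tau)=-(\tau-1)^{p-1},
\]
and $(1-q^2)^{p-2}(\tau-1)=\tau^{2-p}(\tau-1)^{p-1}=0$.
\end{proof}

\subsection{Grassmannians of small rank}
\begin{prop}\label{small}
Let $r$ be small and $G=G^0_{k,r}$.
\begin{enumerate}
\item[(i)] For every $p$-DG algebra $D$, the group $K_0(D\otimes G)$ is the direct sum of $K_0(D)$ and a group killed by $p$.
\item[(ii)] Every $p$-DG $G$-module that is free of finite rank is perfect.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A_j$ be the subalgebra of $\Bbbk[x_1,\dots,x_r]/(e_1,\dots,e_r)$ generated by $x_1,\dots,x_j$. Since $x_i^r=0$, Lemma \ref{twist} applies to the twists $\tau_i$ by the $x_i$. We first prove both claims for $A_j$ in place of $G$, by induction on $j$.

We have $A_j=A_{j-1}[x_j]/(f(x_j))$, where $f(y)=\prod_{i\ge j}(y-x_i)$ has degree $s=r-j+1<p$. Write $\Ind$ and $\Res$ for induction and restriction between $D\otimes A_{j-1}$ and $D\otimes A_j$. The elements $1,x_j,\dots,x_j^{s-1}$ span a subcomplex $T$ of $\tau_j^{1-s}A_j$, so $\Res\tau_j^{1-s}\Ind\cong T\otimes(-)$. Hence $\Res$ preserves perfect modules. As $[T]$ is a unit of $\Op$, the map $\Ind$ is split injective on $K_0$.

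Identify $A_j\otimes_{A_{j-1}}A_j$ with $E=A_j[y]/(f(y))$, and put $g=\prod_{i>j}(y-x_i)$. There is an exact sequence of $p$-DG bimodules, split on either side,
\[
0\to q^{2s}A_j\langle\omega\rangle\xrightarrow{\,g\,}q^2E\langle x_j+y\rangle\xrightarrow{\,y-x_j\,}E\to A_j\to0 .
\]
Here $\omega=(s+1)x_j-(x_1+\dots+x_j)$, by \eqref{dPi}. For a $p$-DG module $M$ over $D\otimes A_j$ it yields
\begin{equation}\label{four}
0\to q^{2s}M\langle\omega\rangle\to q^2\tau_j\Ind\Res\tau_jM\to\Ind\Res M\to M\to0 .
\end{equation}
If $M$ is perfect, so are all four terms, and we get a relation in $K_0$. After multiplication by $(1-q^2)^{p-2}$ all twists act trivially. Thus $(1-q^2)^{p-2}(1-q^{2s})[M]$ lies in the image of $\Ind$. The coefficient is a unit multiple of $p$, which proves (i) for $A_j$.

Now let $D=\Bbbk$ and let $M$ be free of finite rank. Then \eqref{four} is split, and its middle terms are perfect by induction. Since $[2]\cong q^{-2p}$, we get a map $M\to q^{2(s-p)}M\langle\omega\rangle$ with a perfect cone. A long composite of such maps vanishes for degree reasons, so $M$ is perfect.

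Finally, $A_k$ is free over $G$ on the monomials $x_1^{a_1}\cdots x_k^{a_k}$ with $a_i\le k-i$. They span a subcomplex $T'$ of $A_k\langle\sum_i(i-k)x_i\rangle$, and $[T']$ is a unit. As before, restriction to $D\otimes G$ preserves perfect modules, and $K_0(D\otimes G)\to K_0(D\otimes A_k)$ is injective. So the cokernel of $K_0(D)\to K_0(D\otimes G)$ is killed by $p$. The augmentation of $G$ splits this map, proving (i). If $M$ is free of finite rank over $G$, then $M\otimes T'$ is the restriction of a free $A_k$-module, hence perfect. As $\dim T'=k!\neq0$ in $\Bbbk$, the module $M$ is a summand of $M\otimes T'\otimes T'^*$. This proves (ii).
\end{proof}

\section{Equivariant quiver Schur algebras}\label{sec-mod}

\subsection{The categorical action}
Let $Z=Z_1\sqcup\dots\sqcup Z_m$ with $|Z_i|=r_i$, and $R=\Lambda(Z_1|\cdots|Z_m)$. With $|U|=n$, $|Y|=k$ and $l$ variables in total, put
\[
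C_n=\Lambda(U|W)\otimes_{\Lambda_l}R,\qquad C_{n,k}=\Lambda(U|Y|W)\otimes_{\Lambda_l}R .
\]
These are zero if the sizes are impossible. The ring $C_n$ is a quotient of $R\otimes\Lambda(U)$, and $C_{n,k}$ is free over its subrings $C_n$ and $C_{n+k}$. Define
\begin{align*}
\fF^{(k)}M&=q^{-kn}\,C_{n,k}\langle-k\sigma(U)\rangle\otimes_{C_n}M,\\
\fE^{(k)}M&=q^{-k(l-n-k)}\,C_{n,k}\langle-(l-n-k)\sigma(Y)\rangle\otimes_{C_{n+k}}M .
\end{align*}

\begin{prop}
These functors form a $p$-DG $2$-representation of $\dot{\mathcal U}$, with $C_n$ in weight $\mu=l-2n$.
\end{prop}
\begin{proof}
Without $\dif$ this is the equivariant flag representation \cite{La,Ro}, which is defined over $\Z$. Dots act by the variables of $Y$, and crossings by divided differences. By \cite[Section 5.3]{KQS}, it suffices for the thin category $\mathcal U$ to check $\dif$ on the dot, the crossing, and the unit and counit of $\fF\dashv\fE$.

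The dot satisfies $\dif y=y^2$. The bimodule $\fE^{(a)}\fE^{(b)}$ has the twist $-|W|\sigma(Y)-b\,\sigma(Y_1)$, where $Y_1$ belongs to the left factor. For $a=b=1$ this gives the required formula $\dif\psi=-y_1\psi-\psi y_2$. In general it shows that $\dif$ multiplies the splitter by $-b\,\sigma(Y_1)$.

The $C_{n+k}$-dual of $C_{n,k}$ is generated by the functional $g\mapsto\sum g/\Pi(Y,U)$, summed over all splittings of $U\sqcup Y$. By \eqref{dPi}, the right adjoint of $\fF^{(k)}$ has the twist $-n\sigma(Y)$. The twist of $\fE^{(k)}$ exceeds this by $(k-\mu)\sigma(Y)$. So $\dif$ multiplies the unit by $(k-\mu)\sigma(Y)$, and the counit by the negative of this element.

These are the formulas of \cite[Sections 5.1 and 5.2]{KQS}. The formulas for splitters and thick cups determine the differentials on the divided powers, so those agree as well.
\end{proof}

We will use the following result of \cite[Sections 3 and 6]{EQ2}. The $1$-morphisms $\mathcal F^{(a)}\mathcal F^{(b)}$ and $\mathcal E^{(a)}\mathcal E^{(b)}$ have split $p$-DG filtrations by shifts of $\mathcal F^{(a+b)}$ and $\mathcal E^{(a+b)}$. Depending on the weight, either $\mathcal E^{(a)}\mathcal F^{(b)}$ has such a filtration by shifts of the $\mathcal F^{(b-j)}\mathcal E^{(a-j)}$, or $\mathcal F^{(b)}\mathcal E^{(a)}$ has one by shifts of the $\mathcal E^{(a-j)}\mathcal F^{(b-j)}$. The multiplicities are those of the defining relations of $\dot U$. In particular the term $j=0$ occurs once.

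\subsection{Some modules}
For a $p$-DG module $M$ over $C_n'$, put
\[
\fI M=q^{rn}(M\otimes\Lambda(Z_m))\langle r\sigma(U)\rangle,
\]
where $C_n$ acts through its quotient $C_n'\otimes\Lambda(Z_m)$. Comparing twists and shifts gives $\fE^{(k)}\fI\cong\fI\fE^{(k)}$.

\begin{defn}
For $\bb\in\N^m$ set $B_\bb=\fF^{(b_m)}\fI B_{\bb'}$, starting from $\Bbbk$ when $m=0$. Let $B_n$ be the sum of the $B_\bb$ over admissible $\bb$ with $\sum b_i=n$. Define
\[
S_n^{\eq}(\br)=\END_{C_n}(B_n).
\]
Let $S_n^{[p]}(\br)$ and $S^0_n(\br)$ be its quotients by all $e_j(Z_i)^p$ and by all $e_j(Z_i)$, $j\ge1$, respectively. We write $\e_\bb$ for the projection onto $B_\bb$.
\end{defn}

The modules $B_\bb$ are free of finite rank over $R$. Let $\mathbb K=\Bbbk(Z)$. The ring $C_n\otimes_R\mathbb K$ is a product of copies of $\mathbb K$ indexed by the $n$-element subsets $U\subset Z$. Accordingly, $M\otimes_R\mathbb K=\bigoplus_UM_U$ for every $C_n$-module $M$.

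The functor $\fF^{(k)}\fI\fF^{(d)}$ is given by an $R$-free bimodule, which embeds in its localization. This bimodule is the image of $R\otimes\Lambda(U|Y_1|Y_2)$ in the ring of $\mathbb K$-valued functions on \emph{allowed triples}. These are the triples of disjoint subsets $U,Y_1,Y_2\subset Z$ of sizes $n,d,k$ such that $U$ and $Y_1$ avoid $Z_m$. An $R\otimes\Lambda(U)$-linear operator on polynomials therefore descends to these bimodules, provided its values at allowed triples involve only values at allowed triples. We omit $U$ from the notation.

\begin{lem}\label{serre}
For $a>r$ there is a split exact sequence of $p$-DG functors $0\to X^0\to\dots\to X^a\to0$ with
\[
X^j=q^{-j(a-r-1)}\fF^{(a-j)}\fI\fF^{(j)}.
\]
\end{lem}
\begin{proof}
Define
\begin{align*}
(\delta g)(Y_1,Y_2)&=\sum_{y\in Y_1}\frac{y^{a-r-1}}{\Pi(y,Y_1\setminus y)}\,g(Y_1\setminus y,Y_2\cup y),\\
(hg)(Y_1,Y_2)&=\sum_{y\in Y_2}\frac{\Pi(y,Z_m)}{\Pi(y,Y_2\setminus y)}\,g(Y_1\cup y,Y_2\setminus y).
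\end{align*}
These are divided difference operators, so they preserve polynomials. They descend to the bimodules, since $\Pi(y,Z_m)$ vanishes for $y\in Z_m$. The map $\delta\colon X^{j-1}\to X^j$ has degree zero.

The twist of $X^j$ is $(r-a)\sigma(U)+(r-a+j)\sigma(Y_1)$. In the summand of $\delta$ indexed by $y$, the twist of the target therefore exceeds that of the source by $(r-a+j)y+\sigma(Y_1\setminus y)$. By \eqref{dPi}, this is minus the logarithmic derivative of the coefficient. Thus $\delta$ commutes with $\dif$.

The terms of $\delta^2$ cancel in pairs. So do the terms of $\delta h+h\delta$ that move two different variables. What remains is multiplication by
\[
\sum_{y\in Y}\frac{y^{a-r-1}\Pi(y,Z_m)}{\Pi(y,Y\setminus y)},\qquad Y=Y_1\sqcup Y_2 .
\]
The numerator is monic of degree $|Y|-1$, so the sum equals $1$ by Lagrange interpolation.
\end{proof}

Let $\cC(\br)$ be the smallest class of $p$-DG modules that contains $0$ and the shifts of the admissible $B_\bb$, and contains the third term of a split short exact sequence whenever it contains the other two. Ignoring $\dif$, each $M\in\cC(\br)$ is a summand of a finite sum of shifts of $B_n$. The module $\bP(M)=\HOM_{C_n}(B_n,M)$ is perfect over $S^{\eq}_n(\br)$.

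\begin{prop}\label{action}
The functors $\fE^{(a)}$ and $\fF^{(a)}$ preserve $\cC(\br)$, and every $B_\bb$ lies in it. For each $\star\in\{\eq,[p],0\}$, the $p$-DG $2$-category $\dot{\mathcal U}$ acts on $\bigoplus_n\cD^c(S_n^\star(\br))$. There is a homomorphism of $\dot U_{\Op}$-modules
\[
\phi\colon V_\br\to\bigoplus_nK_0(S_n^\star(\br)),\qquad v_\bb\mapsto[\e_\bb S_n^\star(\br)]\quad(\bb\text{ admissible}).
\]
\end{prop}
\begin{proof}
We use induction on $m$. The functor $\fF^{(b)}\fI$ sends $\cC(\br')$ to $\cC(\br)$. For $b\le r$ this holds by definition, and for $b>r$ it follows from Lemma \ref{serre} by induction on $b$. The filtrations of \cite{EQ2} give the same statement for $\fF^{(a)}\fF^{(b)}\fI$. They also give it for $\fE^{(a)}\fF^{(b)}\fI$, by induction on $a$ and the isomorphisms $\fE^{(j)}\fI\cong\fI\fE^{(j)}$. This proves the first sentence.

A $1$-morphism $\mathfrak X$ acts on right $S^{\eq}_n(\br)$-modules by tensoring with the bimodule $\bP(\mathfrak XB_n)$, which is perfect on the right. For $M\in\cC(\br)$ the natural map
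\[
\bP(M)\otimes_{S^{\eq}_n(\br)}\bP(\mathfrak XB_n)\to\bP(\mathfrak XM)
\]
is a $p$-DG isomorphism, since it is one for $M=B_n$. So these bimodules form a $2$-representation that preserves perfect modules. Base change over $R$ gives the other two actions. The relations of $\dot U_{\Op}$ hold on $K_0$ because of the filtrations.

Relation \eqref{qserre} expresses any $v_\bb$ through admissible ones, by moving entries of $\bb$ to the left. Lemma \ref{serre} does the same for $[\bP(B_\bb)]$, with the same coefficients. So $\phi(v_\bb)=[\bP(B_\bb)]$ for all $\bb\in\N^m$. On both sides, the action on these elements is computed from the relations of $\dot U$ and the commutation of $E^{(j)}$ with $(-)\otimes v_0$ or with $\fI$. Hence $\phi$ is a homomorphism.
\end{proof}

\begin{lem}\label{rank}
For all $\bb,\bc\in\N^m$ with sum $n$, the $R$-module $\HOM_{C_n}(B_\bb,B_\bc)$ is free of graded rank $(v_\bb,v_\bc)\in\Z[q^{\pm1}]$. Its formation commutes with base change over $R$.
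\end{lem}
\begin{proof}
We ignore $\dif$ and use induction on $m+n$. If $b_m=c_m=0$, use $\HOM(\fI M,\fI M')=\HOM(M,M')\otimes\Lambda(Z_m)$. Otherwise use one of the adjunctions
\[
\HOM(\fF^{(k)}M,M')\cong q^{k(\mu-k)}\HOM(M,\fE^{(k)}M'),\quad
\HOM(M',\fF^{(k)}M)\cong q^{k(\mu-k)}\HOM(\fE^{(k)}M',M),
\]
where $M$ has weight $\mu$. They come from Frobenius extensions and commute with base change. For $\mathbf d\in\N^m$, the module $\fE^{(k)}B_{\mathbf d}$ is a summand of a sum of shifts of modules $B_{\mathbf a}$. This gives freeness and base change. Its class in the split Grothendieck group is a combination of the $[B_{\mathbf a}]$, with the same coefficients as express $E^{(k)}v_{\mathbf d}$ through the $v_{\mathbf a}$. These are sums of products of quantum binomials, hence invariant under $q\mapsto q^{-1}$. The rank formula now follows from \eqref{form}.
\end{proof}

In particular, $S_n^{[p]}(\br)$ is finite-dimensional.

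\subsection{Connection to cyclotomic nilHecke algebras}
The algebra $S_n(\br)$ of \cite[Section 10.3]{KQS} is the endomorphism algebra of a sum of shifted right ideals $e_\lambda y^\lambda\mathrm{NH}_n^l$, one for each admissible $\bb$ with sum $n$. Divide $y_1,\dots,y_n$ into consecutive blocks $Y_j$ of sizes $b_j$. Then
\[
e_\lambda=y^\gamma\psi_w,\qquad y^\lambda=y^\gamma u,\qquad u=\prod_j\prod_{y\in Y_j}y^{r_{j+1}+\dots+r_m}.
\]
Here $w$ is the longest element of $\prod_j\mathfrak S_{b_j}$, and $y^\gamma$ has the exponents $b_j-1,\dots,1,0$ on $Y_j$.

\begin{prop}\label{compare}
There is an isomorphism of $p$-DG algebras $S_n(\br)\cong S_n^0(\br)$.
\end{prop}
\begin{proof}
Let $C=C_n\otimes_R\Bbbk$ and $P=(\Bbbk[y_1,\dots,y_n]\otimes_{\Lambda_n}C)\langle\sum_i(i-n)y_i\rangle$. Then $\mathrm{NH}_n^l\cong\END_C(P)$ as $p$-DG algebras; see \cite[Section 2.1]{EQ2} for the differential. Since $P$ is free over $C$, the functor $\HOM_C(P,-)$ is fully faithful and sends $aP$ to $a\mathrm{NH}_n^l$. By Lemma \ref{rank}, it suffices to identify $e_\lambda y^\lambda P$ with a shift of $B_\bb\otimes_R\Bbbk$.

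We have $e_\lambda y^\lambda P=y^\gamma u\,\mathrm H^*(\mathrm{Fl})$, where $\mathrm{Fl}$ is the variety of flags $U_1\subset\dots\subset U_m\subset\mathbb C^l$ with $\dim U_j/U_{j-1}=b_j$. Multiplication by $y^\gamma$ is injective on $\mathrm H^*(\mathrm{Fl})$. The conditions $U_j\subset\mathbb C^{r_1+\dots+r_j}$ define a tower of Grassmannian bundles $\Sigma\subset\mathrm{Fl}$, and $\mathrm H^*(\Sigma)=B_\bb\otimes_R\Bbbk$. It is cut out successively by sections of the bundles $\Hom(U_j/U_{j-1},\mathbb C^{r_{j+1}+\dots+r_m})$, so its class is $\pm u$. Restriction to $\Sigma$ is surjective on cohomology, so the Gysin map is injective by Poincar\'e duality. Hence $u\,\mathrm H^*(\mathrm{Fl})\cong\mathrm H^*(\Sigma)$.

Put $a_j=\sum_{i>j}(r_i-b_i)$. The differential multiplies both $y^\lambda\in P$ and $1\in B_\bb$ by $\sum_ja_j\sigma(Y_j)$. With the shifts of \cite{KQS}, both generators have degree $\sum_ja_jb_j$, up to a constant independent of $\bb$.
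\end{proof}

\section{A categorification of all tensor products}\label{sec-main}

\subsection{Stratified structure}
Write $S=S_n^{\eq}(\br)$. For $0\le k\le r$ let $\e_k=\sum_{b_m=k}\e_\bb$ be the projection onto $\fF^{(k)}\fI B'_{n-k}$. Let $I_k$ be the $p$-DG ideal generated by $\e_0,\dots,\e_k$, and $I_{-1}=0$. For each $k$ fix a decomposition $Z_m=X\sqcup X'$ with $|X|=k$, so that $G^{\eq}_{k,r}\subset\Bbbk[Z_m]$. Let $\widetilde\fF^{(d)}$ denote $\fF^{(d)}$ with the additional twist $-(r-k)\sigma(Y)$.

\begin{prop}\label{layers}
For $i,j\ge k$ there are isomorphisms of $R$-modules and of $p$-complexes
\begin{equation}\label{layer}
\e_j(I_k/I_{k-1})\e_i\cong q^{(i+j-2k)(r-k)}\,\HOM\big(\widetilde\fF^{(i-k)}B'_{n-i},\fF^{(j-k)}B'_{n-j}\big)\otimes G^{\eq}_{k,r}\langle(j-k)\sigma(X')\rangle .
\end{equation}
They carry the product of $\e_jS\e_k$ and $\e_kS\e_i$ to composition. In particular, $\e_k(S/I_{k-1})\e_k\cong S^{\eq}_{n-k}(\br')\otimes G^{\eq}_{k,r}$ as $p$-DG algebras.
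\end{prop}
\begin{proof}
For a subset $U'\subset Z\setminus Z_m$ we have
\[
(\fF^{(j)}\fI M)_{U'\sqcup X}=\bigoplus_{Y\subset U',\ |Y|=j-k}M_{U'\setminus Y}=(\fF^{(j-k)}M)_{U'},
\]
with all scalars extended to $\mathbb K$. Restriction to these components defines maps
\[
\rho_k\colon\e_jS\e_i\to\HOM(\fF^{(i-k)}B'_{n-i},\fF^{(j-k)}B'_{n-j})\otimes_{R'}\mathbb K .
\]
They respect composition and vanish on $I_{k-1}$.

Define $\alpha\colon\fF^{(k+d)}\fI\to\fF^{(k)}\fI\fF^{(d)}$, and $\beta$ in the opposite direction, by
\[
(\alpha g)(Y_1,Y_2)=g(Y_1\sqcup Y_2),\qquad
(\beta g)(Y)=\sum_{Y=Y_1\sqcup Y_2,\ |Y_1|=d}\frac{\Pi(Y_1,Z_m)}{\Pi(Y_1,Y_2)}\,g(Y_1,Y_2).
\]
They descend to the bimodules as in Lemma \ref{serre}, and both have degree $d(r-k)$. On the component $U'\sqcup X$, an allowed triple must have $Y_2=X$. There $\alpha$ is the identity, and $\beta$ is multiplication by the invertible function $\Pi(Y_1,X')$.

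Let $T_k$ be the right side of \eqref{layer}. The Schur polynomials $s_\lambda(X)$, with $\lambda$ in a $k\times(r-k)$ box, form a basis of $G^{\eq}_{k,r}$ over $\Lambda(Z_m)$. Define an $R$-linear map of degree zero
\[
\Theta_k\colon T_k\to\e_jS\e_i,\qquad f\otimes s_\lambda(X)\mapsto\beta\circ s_\lambda(Y_2)\,\fF^{(k)}\fI(f)\circ\alpha .
\]
Its image lies in $I_k$, because $\fF^{(j-k)}B'_{n-j}$ is a summand of a sum of shifts of $B'_{n-k}$. The composite $\rho_k\Theta_k$ is the inclusion of $T_k$ into its localization, followed by multiplication by $\Pi(Y,X')$ on the target $\fF^{(j-k)}B'_{n-j}$. It is thus injective. Also $\rho_k\Theta_{k'}=0$ for $k'<k$. Consequently
\[
\textstyle\bigoplus_k\Theta_k\colon\bigoplus_{k\le\min(i,j)}T_k\to\e_jS\e_i
\]
is injective. By Lemma \ref{rank} and \eqref{coprod}, the two sides have equal graded dimensions, so the map is bijective. Applying $\rho_{k'}$ for $k'>k$ in decreasing order shows that $\e_jI_k\e_i=\bigoplus_{k'\le k}\operatorname{im}\Theta_{k'}$. Hence $\Pi(Y,X')^{-1}\rho_k$ induces \eqref{layer}. For $j=k$ the factor $\Pi(Y,X')$ equals $1$, which gives the claim about products.

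It remains to compare differentials. The twist of $\fF^{(j)}\fI$ exceeds that of $\fF^{(j-k)}$ by $(r-k)(\sigma(U')-\sigma(Y))$. The term $\sigma(U')$ is central and cancels between source and target. Thus $\rho_k$ commutes with $\dif$ if we use $\widetilde\fF$ in both places. By \eqref{dPi}, extracting the factor $\Pi(Y,X')$ adds $(r-k)\sigma(Y)+(j-k)\sigma(X')$ to the twist of the target. This gives the twists in \eqref{layer}.
\end{proof}

The layers are free over $R$. So Proposition \ref{layers} also holds for $\star=[p]$ and $\star=0$, by base change.

\begin{prop}\label{homological}
Let $\star\in\{\eq,[p],0\}$, and let $D$ be any $p$-DG algebra. Then $A=(S_n^\star(\br)/I_{k-1})\otimes D$ and $\e=\e_k$ satisfy the hypothesis of Lemma \ref{loc}(i). For $\star=0$ they also satisfy that of Lemma \ref{loc}(ii) if $r_m<p$, or if $m=2$ and $r_1<p$.
\end{prop}
\begin{proof}
Put $S'=S^\star_{n-k}(\br')$ and $G=G^\star_{k,r}$, so that $\e A\e=S'\otimes G\otimes D$. Up to shifts, \eqref{layer} gives
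\[
\e_jA\e=P\otimes L\otimes D,\qquad \e A\e_i=Q\otimes G\otimes D,\qquad \e_jA\e A\e_i=(P\otimes_{S'}Q)\otimes L\otimes D .
\]
Here $L$ is a twist of $G$, while $P$ and $Q$ are the base changes of $\bP(\fF^{(j-k)}B'_{n-j})$ and $\HOM(\widetilde\fF^{(i-k)}B'_{n-i},B'_{n-k})$. The third formula uses again that $\fF^{(j-k)}B'_{n-j}$ is a summand of a sum of shifts of $B'_{n-k}$.

The module $P$ is perfect over $S'$ by Proposition \ref{action}. Let $\mathbf pL\to L$ be a cofibrant replacement over $G$. Then $P\otimes\mathbf pL\otimes D$ computes derived tensor products with $\e_jA\e$. So
\[
\e_jA\e\otimes^{\mathbf L}_{\e A\e}\e A\e_i=(P\otimes_{S'}Q)\otimes\mathbf pL\otimes D,
\]
which maps quasi-isomorphically to $\e_jA\e A\e_i$.

Let $\star=0$. If $r_m<p$, then $L$ is perfect by Proposition \ref{small}(ii), or because $G=\Bbbk$. If $m=2$ and $r_1<p$, the same applies to the free module $Q$ over $S'=G^0_{n-k,r_1}$.
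\end{proof}

\subsection{The main theorem}
\begin{thm}\label{main}
Let $\Bbbk$ be any field of characteristic $p$, and let $\br\in\N^m$. Consider the actions of Proposition \ref{action}.
\begin{enumerate}
\item[(i)] As $\dot U_{\Op}$-modules, $\bigoplus_nK_0(S_n(\br))\cong V_\br\oplus N(\br)$, where $N(\br)$ is the torsion subgroup. It is killed by a power of $p$.
\item[(ii)] If no $r_i$ is small, then $N(\br)=0$. Otherwise $N(\br)$ surjects onto the additive group of $\Bbbk$.
\item[(iii)] If $m\le2$, or if all $r_i<p$, then $pN(\br)=0$.
\item[(iv)] For all $\br$, the map $\phi$ gives isomorphisms $V_\br\cong\bigoplus_nK_0(S_n^{[p]}(\br))$ and $V_\br\cong\bigoplus_nK_0(S_n^{\eq}(\br))$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $n$ and $\star$. Write $S=S_n^\star(\br)$ and $G_\bc=\bigotimes_iG^\star_{c_i,r_i}$ for admissible $\bc$ with sum $n$. By Proposition \ref{compare}, parts (i)--(iii) concern $\star=0$.

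\emph{Injectivity of $\phi$.} Order the admissible sequences lexicographically, reading from the right. Let $S_\bc$ be the quotient of $S$ by the $\e_\bb$ with $\bb<\bc$. By Proposition \ref{layers} and induction on $m$, we have $\e_\bc S_\bc\e_\bc\cong G_\bc$. The module $W_\bc=\Bbbk\otimes_{G_\bc}\e_\bc S_\bc$ is finite-dimensional. It satisfies $W_\bc\e_\bc=\Bbbk$, and $W_\bc\e_\bb=0$ for $\bb<\bc$. The antilinear functionals $[P]\mapsto[\HOM_S(P,W_\bc)]\in\Op$ are therefore unitriangular on the classes $[\e_\bb S]$. So $\phi$ is injective.

\emph{The cokernel of $\phi$.} Let $D$ be a $p$-DG algebra, and let $A$ be one of the algebras $(S/I_{k-1})\otimes D$ or $\e_k(S/I_{k-1})\e_k\otimes D$. Write $\overline K(A)$ for the quotient of $K_0(A)$ by the $\Op$-span of the $[\e_\bb A]$. These classes lift along the quotient maps. Thus Lemma \ref{loc} and Proposition \ref{homological} give exact sequences
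\[
\overline K\big(S^\star_{n-k}(\br')\otimes G^\star_{k,r}\otimes D\big)\to\overline K\big((S/I_{k-1})\otimes D\big)\to\overline K\big((S/I_k)\otimes D\big).
\]
We have $I_r=S$. By induction on $m$, with $G^\star_{k,r}\otimes D$ in place of $D$, the group $\overline K(S)$ has a finite filtration whose layers are subquotients of the groups $K_0(G_\bc)/\Op[G_\bc]$.

If $\star\ne0$, or if no $r_i$ is small, then every $G_\bc$ is gapped by Proposition \ref{gapped}. These groups then vanish by Proposition \ref{criterion}. This proves (iv) and the first half of (ii).

For $\star=0$ in general, start with the product of those factors of $G_\bc$ for which $r_i$ is not small, and adjoin the others one at a time. By Proposition \ref{small}(i),
\begin{equation}\label{KG}
K_0(G_\bc)=\Op[G_\bc]\oplus(\text{a group killed by }p).
\end{equation}
So $\overline K(S)$ is killed by a power of $p$. The functionals above show that the image of $\phi$ is a direct summand of $K_0(S)$. The image is torsion-free and has a torsion complement, which must be the torsion subgroup. The torsion subgroup is stable under $\dot U_{\Op}$. This proves (i).

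\emph{Nonvanishing.} Let $r_i$ be small, and take $n=r_1+\dots+r_{i-1}+1$. The least admissible sequence is $\bc=(r_1,\dots,r_{i-1},1,0,\dots,0)$. Hence $\e_\bc S\e_\bc=G_\bc=\Bbbk[x]/(x^{r_i})$. For $k=c_m$ we have $I_{k-1}=0$, and \eqref{layer} gives $\e_jS\e_\bc\cong P\e_{\bc'}\otimes L$ as in Proposition \ref{homological}. Here $P$ is projective over $S'$. By induction on $m$, the module $S\e_\bc$ is projective, hence free, over $G_\bc$. It is then perfect by Proposition \ref{small}(ii), and $K_0(G_\bc)$ is a direct summand of $K_0(S)$ by Lemma \ref{loc}(ii). The map $\mathrm{tr}$ of Lemma \ref{trace} is surjective and kills $\Op[G_\bc]$. By \eqref{KG} it maps the torsion of $K_0(G_\bc)$ onto $\Bbbk$. This completes (ii).

\emph{The exponent.} If $m=1$, then $S=G_\bc$ and \eqref{KG} applies. If $m=2$ and $r_1,r_2\ge p$, then $N(\br)=0$. In the remaining cases of (iii), both parts of Lemma \ref{loc} apply at each step of the reduction to one tensor factor, by Proposition \ref{homological}. Therefore $K_0(S)$ embeds as a group into $\bigoplus_\bc K_0(G_\bc)$, and (iii) follows from \eqref{KG}.
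\end{proof}

Over an infinite field, this determines the abelian group in the main theorem of \cite{KQS} completely.

\begin{cor}
If $\Bbbk$ is infinite, then as abelian groups
\[
\bigoplus_nK_0(S_n(r,s))\cong
\begin{cases}
(V_r\otimes_{\Op}V_s)\oplus\Bbbk&\text{if $r$ or $s$ is small},\\
V_r\otimes_{\Op}V_s&\text{otherwise}.
\end{cases}
\]
\end{cor}
\begin{proof}
In the first case $N(r,s)$ is an $\mathbb F_p$-vector space that surjects onto $\Bbbk$. Its cardinality is at most $|\Bbbk|$, since $|\Bbbk|$ bounds the number of isomorphism classes of compact objects.
\end{proof}

\subsection{Future directions}
We have not computed $N(\br)$ as a module over $\dot U_{\Op}$, nor its order when $\Bbbk$ is finite. We also do not know whether $pN(\br)=0$ when $m\ge3$ and $\br$ has both a small entry and an entry at least $p$. In that case our argument does not split the localization sequences.

\end{document}
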